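\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\R_{\geq 0}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Star}{Star}

\begin{document}

\title[Splice type singularities through ratios of weights]{Newton non-degeneracy and local tropicalization of splice type singularities through ratios of weights}
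\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Splice diagrams, surface singularities, local tropicalization, Newton non-degeneracy}
\subjclass[2020]{Primary: 14B05, 14T90, 32S05; Secondary: 14M25}

\begin{abstract}
Neumann and Wahl attached systems of equations, said to be of splice type, to certain weighted trees. Cueto, Popescu-Pampu and Stepanov proved that these systems are Newton non-degenerate, that they define irreducible isolated surface singularities, and that the local tropicalization of such a singularity is the cone over the tree. They also showed that this cone determines the weights in the coprime case. We give a short proof of all these statements, in their full generality.

We divide a weight vector, coordinate by coordinate, by the weight vector of a node, and ask where the quotient is smallest. If the initial forms of the equations have a common zero in the torus, then the minimum is missed on at most one branch at that node. The pigeonhole principle then places the vector in the cone over the tree. The rest follows from a monomial change of variables and from textbook facts about analytic germs.
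\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{splice diagram} is a finite tree which carries an integer on each edge around each of its nodes. Such diagrams originate in work of Siebenmann~\cite{S80} and of Eisenbud and Neumann~\cite{EN85} on graph homology spheres. When the weights satisfy the \emph{edge determinant} and \emph{semigroup conditions}, Neumann and Wahl~\cite{NW05a,NW05b} turn a diagram $\Gamma$ with $n$ leaves into systems of $n-2$ equations on $(\CC^n,0)$, called \emph{splice type systems}. Diagrams with a single node give back the Pham-Brieskorn-Hamm complete intersections~\cite{H72}. By~\cite[Theorem 2.6]{NW05a}, every splice type system defines an isolated complete intersection singularity. The proof is an induction on the number of nodes, by means of weighted blow-ups.

Cueto, Popescu-Pampu and Stepanov~\cite{CPS23} sharpened this result using tropical geometry. Our purpose is to give a simpler proof of their two main theorems. The first one involves Newton non-degeneracy in the sense of Khovanskii~\cite{K77}, recalled in Definition~\ref{def:NND}.

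\begin{theorem}[{\cite[Theorem 1.1]{CPS23}}]\label{thm:main1}
Every splice type system is a Newton non-degenerate complete intersection system. The germ $(X,0)\subset\CC^n$ which it defines is an irreducible surface with an isolated singularity, and it lies in no proper coordinate subspace of $\CC^n$.
\end{theorem}

This theorem is an ingredient in the work of the same authors on the Milnor fiber conjecture of Neumann and Wahl~\cite{CPS22}. The second theorem computes the \emph{local tropicalization} $\Trop X\subset(\Rp)^n$, a notion due to Popescu-Pampu and Stepanov~\cite{PS13} (see Definition~\ref{def:trop}).

\begin{theorem}[{\cite[Theorem 1.2]{CPS23}}]\label{thm:main2}
Let $(X,0)\subset \CC^n$ be defined by a splice type system with diagram $\Gamma$. Then $\Trop X$ is the cone over an embedded copy of $\Gamma$ in $\R^n$. Moreover, among diagrams whose weights are pairwise coprime around each node, $\Gamma$ is determined by this cone.
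\end{theorem}

The only earlier proof that we know of is the original one, which is surveyed in~\cite[Section 8]{PS25}. It first develops the convex geometry of a family of simplices attached to subtrees of $\Gamma$. It bounds $\Trop X$ from above by iterated stellar subdivisions of these simplices, and carries out a second analysis of the same kind in the coordinate subspaces. The opposite inclusion comes from the balancing condition. Non-degeneracy is deduced from the theorem on end-curves~\cite[Theorem 3.1]{NW05a} and from a criterion of Wahl for regular sequences~\cite[Appendix A]{CPS23}, which together also yield a second proof of that inclusion. Finally, the singularity is shown to be isolated through a toric resolution.

We use none of these tools. Both theorems will follow from one elementary statement, Theorem~\ref{thm:initial}. It lists the weight vectors $w$ for which the initial forms of the equations have a common zero in the torus, and asserts that they always meet transversally there. Three observations make the proof short.
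\begin{enumerate}
\item Each node $u$ has a weight vector $w_u$. If the initial forms have a common zero in the torus, then the leaves at which $w/w_u$ is not minimal form either the empty set or one branch at $u$. We use this fact at all nodes at once, so that no subdivision has to be iterated.
\item This argument allows $w$ to have infinite coordinates. Hence it applies to the vanishing orders of any arc in $X$, including arcs lying in coordinate subspaces. This gives both the dimension of $X$ and its smoothness away from the origin.
\item Up to monomial factors, the initial forms are pulled back from affine functions by a surjective homomorphism of tori. So their common zeros exist and are transversal, and the implicit function theorem lifts them to $X$.
\end{enumerate}

Several ingredients come from earlier work, although we prove them again. The comparison of the vectors of two nodes (Lemma~\ref{lem:ratio}) and its effect on the equations are due to Neumann and Wahl~\cite[Lemma 3.2 and its proof]{NW05a}. Minimizing $w/w_u$ amounts to locating $w$ in the first stellar subdivision of~\cite[Section 6.1]{CPS23}. That section exploits the Hamm conditions as we do, and contains an all-or-nothing statement on branches which is the forerunner of our Lemma~\ref{lem:branch}. Passing between equations and initial forms along arcs is classical in the theory of Newton polyhedra (see~\cite{O97}). The recovery of the weights is a condensed form of the computation in~\cite[Section 8]{CPS23}.

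The text is arranged as follows. Sections~\ref{sec:splice} and~\ref{sec:background} contain the definitions and the standard facts that we need. In Section~\ref{sec:embedding} we embed $\Gamma$ in the space of weights. Section~\ref{sec:initial} is the core of the paper and proves Theorem~\ref{thm:initial}. From it we derive the first part of Theorem~\ref{thm:main2} in Section~\ref{sec:trop}, and Theorem~\ref{thm:main1} in Section~\ref{sec:NND}. The coprime case is settled in Section~\ref{sec:recover}.

\section{Splice diagrams and their systems of equations}\label{sec:splice}

In this section we fix notation for the objects of~\cite{NW05a}, and we put the conditions on the coefficients of the equations in the form used later.

\begin{definition}
A \emph{splice diagram} is a finite tree $\Gamma$ whose vertices are \emph{leaves} (of valency one) or \emph{nodes} (of valency at least three), with at least one node, together with a positive integer $\boxed{d_{v,e}}$ for each node $v$ and each edge $e$ at $v$. We write $\boxed{\Star(v)}$ for the set of edges at $v$, $\boxed{\delta_v}$ for their number, and $\boxed{d_v}:=\prod_{e\in\Star(v)}d_{v,e}$. The set of leaves is $\boxed{L}$ and its cardinality is $\boxed{n}$. For $e\in\Star(v)$, the \emph{branch} $\boxed{L_{v,e}}$ is the set of leaves $\lambda$ such that the path $[v,\lambda]$ contains $e$.
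\end{definition}

The branches at a node partition $L$. We index the coordinates $z_\lambda$ of $\CC^n$ by $L$ and set $\boxed{\cO}:=\CC\{z_\lambda:\lambda\in L\}$. Weight vectors and exponents are regarded as \emph{functions on $L$}, and quotients of weight vectors are taken pointwise.

\begin{definition}
The \emph{weight vector} $\boxed{w_v}$ of a node $v$ has as its value $w_v(\lambda)$ the linking number of $v$ and $\lambda$. This is the product of all $d_{u,e}$ such that the node $u$ lies on $[v,\lambda]$ and the edge $e\in\Star(u)$ does not. The weight vector $\boxed{w_\lambda}$ of a leaf $\lambda$ equals $1$ at $\lambda$ and $0$ elsewhere.
\end{definition}

All our diagrams are assumed to satisfy the following two conditions.
\begin{itemize}
\item The \emph{edge determinant condition}: $d_{u,e}\,d_{v,e}>(d_u/d_{u,e})(d_v/d_{v,e})$ for each edge $e=[u,v]$ joining two nodes.
\item The \emph{semigroup condition}: for each node $v$ and each $e\in\Star(v)$, there is an exponent $\boxed{m_{v,e}}\in\N^L$ supported in $L_{v,e}$ such that $w_v\cdot m_{v,e}=d_v$.
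\end{itemize}
We fix such \emph{admissible exponents} $m_{v,e}$. At a given node, they are non-zero and have disjoint supports.

\begin{definition}\label{def:system}
A \emph{splice type system} with diagram $\Gamma$ is a family of series
\[
\boxed{F_{v,i}}:=\sum_{e\in\Star(v)}c_{v,e,i}\,z^{m_{v,e}}+g_{v,i}\in\cO\qquad (v\text{ a node},\ 1\leq i\leq\delta_v-2),
\]
subject to two requirements at each node $v$. First, the complex matrix $(c_{v,e,i})_{e,i}$ has no vanishing maximal minor (the \emph{Hamm conditions}). Second, every exponent $m$ occurring in some $g_{v,i}$ satisfies $w_v\cdot m>d_v$. We let $\boxed{M_v}$ be the set formed by these exponents together with the $m_{v,e}$ for $e\in\Star(v)$. The system generates an ideal $\boxed{I}\subset\cO$, which defines the germ $\boxed{(X,0)}$.
\end{definition}

Since $\Gamma$ is a tree, the number of equations is $\sum_v(\delta_v-2)=n-2$. The definition in~\cite{CPS23} lists further inequalities on the exponents of $g_{v,i}$. As noted there, they are redundant, and we do not assume them. One splice type system is fixed for the rest of the paper.

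\begin{example}\label{ex:running}
We borrow~\cite[Example 2]{NW05b}. The diagram has two nodes $u$ and $v$. The leaves $1,2$ are joined to $u$ with weights $2,3$, and the leaves $3,4$ are joined to $v$ with weights $5,2$. The edge $[u,v]$ has weight $7$ at $u$ and $11$ at $v$. Then $w_u=(21,14,12,30)$ and $w_v=(30,20,22,55)$, and a splice type system is given by
\[
F_{u,1}=z_1^2+z_2^3+z_3z_4,\qquad F_{v,1}=z_3^5+z_4^2+z_1z_2^4.
\]
\end{example}

The Hamm conditions enter our arguments only through the next statement.

\begin{lemma}\label{lem:hamm}
Let $v$ be a node and let $S\subset\Star(v)$ be non-empty. The linear forms
\[
\sum_{e\in S}c_{v,e,i}\,y_e\qquad(1\leq i\leq\delta_v-2)
\]
have a common zero in $(\CC^*)^S$ if and only if $|S|\geq\delta_v-1$. In that case they are linearly independent.
\end{lemma}

\begin{proof}
Any $\delta_v-2$ of the vectors $(c_{v,e,i})_i$ form a basis of $\CC^{\delta_v-2}$. So a non-zero solution has at least $\delta_v-1$ non-zero coordinates. Conversely, let $|S|\geq\delta_v-1$. The forms are then independent, and they remain so after any one variable $y_e$ is set to zero. Hence each coordinate hyperplane cuts the solution space in a proper subspace. Finitely many proper subspaces cannot cover it.
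\end{proof}

\section{Initial forms, local tropicalization and Newton non-degeneracy}\label{sec:background}

This section collects general material on germs. The only unusual feature is that weights may be infinite, with the convention $\infty\cdot0=0$.

Let $w\in[0,\infty]^L$ and $f=\sum a_mz^m\in\cO$. We set $\boxed{w(f)}:=\min\{w\cdot m:a_m\neq0\}$, with $w(0):=\infty$. If $w(f)$ is finite, the \emph{initial form} $\boxed{\init_wf}$ is the sum of the terms of $f$ of weight $w(f)$. Otherwise we set $\init_wf:=0$. We write
\[
\boxed{T}:=(\CC^*)^L\qquad\text{and}\qquad\boxed{W}:=(0,\infty]^L\sm\{(\infty,\dots,\infty)\}.
\]
For $w\in W$, all initial forms are polynomials.

\begin{definition}\label{def:trop}
The (finite) \emph{local tropicalization} $\boxed{\Trop X}$ consists of those $w\in(\Rp)^L$ for which the ideal of $\cO$ generated by $\{\init_wf:f\in I\}$ contains no monomial.
\end{definition}

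\begin{remark}\label{rem:monomial}
It is equivalent to ask that no $f\in I$ have a monomial as its initial form. Indeed, suppose that $z^m=\sum_j b_j\init_wf_j$ with $b_j\in\cO$ and $0\neq f_j\in I$. The identity persists if we keep in $b_j$ only the terms of weight $w\cdot m-w(f_j)$. After doing so, we have $\init_w(\sum_j b_jf_j)=z^m$.
\end{remark}

\begin{definition}\label{def:NND}
A regular sequence $(f_1,\dots,f_s)$ in $\cO$ is a \emph{Newton non-degenerate complete intersection system} if, for every $w\in(\R_{>0})^L$, the forms $\init_wf_1,\dots,\init_wf_s$ have linearly independent differentials at each of their common zeros in $T$.
\end{definition}

For real $0<t<1$ and $x\in\CC^L$, we write $\boxed{t^wx}:=(t^{w(\lambda)}x_\lambda)_\lambda$, where $t^\infty=0$. The following classical lemma links a system to its initial forms.

\begin{lemma}\label{lem:rescale}
Let $w\in W$, $x\in T$ and $f,f_1,\dots,f_s\in\cO$. Limits below are taken as $t\to0^+$.
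\begin{enumerate}
\item\label{it:zero} If $x(t)\to x$ and $f(t^wx(t))=0$ for all small $t$, then $\init_wf$ vanishes at $x$.
\item\label{it:rank} If $x(t)\to x$ and the $\init_wf_j$ have independent differentials at $x$, then the $f_j$ have independent differentials at $t^wx(t)$ for all small $t$.
\item\label{it:lift} If the $\init_wf_j$ vanish at $x$ and have independent differentials there, then there are points $x(t)\to x$ such that all the $f_j$ vanish at $t^wx(t)$ for all small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (\ref{it:zero}) is trivial if $w(f)=\infty$, and the hypotheses of the other two items force each $w(f_j)$ to be finite. For $f=\sum a_mz^m$ of finite weight, put $f^t(z):=t^{-w(f)}f(t^wz)$ and $f^0:=\init_wf$. On the polydisc of any radius $R$, we have
\[
|f^t-f^0|\leq\sum_{w\cdot m>w(f)}|a_m|\,R^{|m|}\,t^{w\cdot m-w(f)}.
\]
The sum is finite for small $t$ because $f$ converges, and it tends to $0$ by dominated convergence. Thus $f^t\to f^0$ uniformly on compact sets, and the same holds for the derivatives. This proves (\ref{it:zero}). It also shows that in (\ref{it:rank}) the $f_j^t$ have independent differentials at $x(t)$ for small $t$, and the chain rule gives the assertion. Item (\ref{it:lift}) is the implicit function theorem for the equations $f_j^t=0$, which, together with their derivatives in $z$, depend continuously on the parameter $t\geq0$.
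\end{proof}

\begin{remark}\label{rem:facts}
Besides the Nullstellensatz for polynomials and for convergent series, we use three textbook facts (see~\cite{dJP00} and~\cite[Theorems 13.5, 17.4 and 23.8]{M86}).
\begin{enumerate}
\item[(a)] An analytic germ of positive dimension contains a non-constant holomorphic arc through its base point.
\item[(b)] Imposing one equation which vanishes at the base point lowers the dimension of a germ by at most one. If $s$ non-units of $\cO$ define a germ of dimension $n-s$, then they form a regular sequence.
\item[(c)] If a regular sequence defines a surface germ and has independent differentials at all points of the surface other than the origin, then the germ is normal (Serre's criterion). In particular, it is reduced and irreducible.
\end{enumerate}
\end{remark}

\section{Ratios of weight vectors and the embedding of a splice diagram}\label{sec:embedding}

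In this section we study the vectors in the cone over $\Gamma$. We show that dividing such a vector by $w_v$ reveals the direction in which it lies, as seen from the node $v$. For any $w\in W$, we set
\[
\boxed{A_v(w)}:=\{\lambda\in L: w/w_v\text{ attains its minimum at }\lambda\}.
\]
This minimum $a$ is finite and positive, and every $m\in\N^L$ satisfies
\begin{equation}\label{eq:basic}
w\cdot m\geq a\,(w_v\cdot m),\quad\text{with equality if and only if $m$ is supported in $A_v(w)$.}
\end{equation}

The next lemma, taken from the proof of~\cite[Lemma 3.2]{NW05a}, is the only place where the edge determinant condition is used.

\begin{lemma}\label{lem:ratio}
Let $u\neq v$ be nodes and let $e$ be the first edge of the path from $v$ to $u$. Then $A_v(w_u)=L\sm L_{v,e}$. If $e=[v,u]$, then $w_u/w_v$ is also constant on $L_{v,e}$.
\end{lemma}

\begin{proof}
If $e=[v,u]$, the definition of the weight vectors gives
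\begin{equation}\label{eq:adjacent}
\frac{w_u}{w_v}=\frac{d_u}{d_{u,e}\,d_{v,e}}\ \text{ on }L\sm L_{v,e},\qquad
\frac{w_u}{w_v}=\frac{d_{u,e}\,d_{v,e}}{d_v}\ \text{ on }L_{v,e}.
\end{equation}
The edge determinant condition says that the first value is smaller than the second. In general, let $v=v_0,\dots,v_k=u$ be the successive nodes of $[v,u]$, and write $w_u/w_v=\prod_jw_{v_{j+1}}/w_{v_j}$. The branch at $v_j$ in the direction of $v_{j+1}$ is contained in $L_{v,e}$. So all these positive factors are minimal outside $L_{v,e}$, while the first one is minimal nowhere on $L_{v,e}$.
\end{proof}

\begin{definition}\label{def:cells}
A \emph{cell} of $\Gamma$ is a node or an edge. To a cell $\sigma$ we attach the set $\boxed{C_\sigma}\subset W$ of vectors
\[
\begin{array}{lll}
\alpha w_u, & 0<\alpha<\infty, & \text{if $\sigma$ is a node $u$;}\\
\alpha w_u+\beta w_{u'}, & 0<\alpha<\infty,\ 0<\beta<\infty, & \text{if $\sigma$ joins two nodes $u$ and $u'$;}\\
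\alpha w_u+\beta w_\lambda, & 0<\alpha<\infty,\ 0<\beta\leq\infty, & \text{if $\sigma$ joins a node $u$ and a leaf $\lambda$.}
\end{array}
\]
For a node $v$, we let $\boxed{S_v(\sigma)}$ be the set of edges at $v$ which point away from $\sigma$. That is, $S_v(v)=\Star(v)$, and for $\sigma\neq v$ we remove from $\Star(v)$ the edge along which one leaves $v$ to reach $\sigma$ (or its midpoint, if $\sigma$ is an edge).
\end{definition}

\begin{proposition}\label{pr:lowest}
Let $\sigma$ be a cell, let $w\in C_\sigma$ and let $v$ be a node. Then:
\begin{enumerate}
\item\label{it:A} $A_v(w)$ is the union of the branches $L_{v,e}$ with $e\in S_v(\sigma)$;
\item\label{it:M} the minimum of $w\cdot m$ over $m\in M_v$ is finite, and it is attained exactly at the $m_{v,e}$ with $e\in S_v(\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (\ref{it:A}) is clear if $\sigma=v$ or if $\sigma$ joins $v$ to a leaf. Otherwise, let $e'$ be the edge at $v$ pointing towards $\sigma$. The cell $\sigma$ contains a node $u\neq v$, and by Lemma~\ref{lem:ratio} the function $w_u/w_v$ is minimal exactly on $L\sm L_{v,e'}$. If $\sigma$ has a second vertex $u'$, then $w_{u'}/w_v$ is also minimal throughout $L\sm L_{v,e'}$. This is obvious when $u'$ is $v$ or a leaf, and follows from the same lemma in the remaining case. Taking a positive combination gives (\ref{it:A}).

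For $m\in M_v$ and $a=\min(w/w_v)$, we have $w\cdot m\geq a\,(w_v\cdot m)\geq a\,d_v$. The second inequality is an equality exactly when $m$ is one of the $m_{v,e}$. For such an exponent, \eqref{eq:basic} and (\ref{it:A}) show that the first one is an equality exactly when $e\in S_v(\sigma)$. This proves (\ref{it:M}).
\end{proof}

Following~\cite[Section 5]{CPS23}, we let $\boxed{\iota}$ be the map from $\Gamma$ to the standard simplex of $\R^L$ which sends each vertex $u$ to $w_u/\sum_\lambda w_u(\lambda)$ and is affine on the edges. The cone $\Rp\,\iota(\Gamma)$ is the union of the rays $\Rp w_\lambda$ and of the finite vectors in the sets $C_\sigma$.

\begin{corollary}\label{cor:injective}
The map $\iota$ is injective, hence an embedding.
\end{corollary}

\begin{proof}
The vectors at the two ends of an edge are not proportional (by Lemma~\ref{lem:ratio}, when both ends are nodes). So $\iota$ is injective on each edge. The leaves go to distinct vertices of the simplex, and all other points go to its interior. It remains to see that the sets $C_\sigma$ are pairwise disjoint. By Proposition~\ref{pr:lowest}, a vector of $C_\sigma$ determines $S_v(\sigma)$ for every node $v$. These sets determine $\sigma$, since they give its direction from every node.
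\end{proof}

\section{The initial systems of a splice type system}\label{sec:initial}

In this section we solve the initial equations in the torus. For $w\in W$, we set
\[
\boxed{Z_w}:=\{x\in T:(\init_wF_{v,i})(x)=0\text{ for all }v,i\}.
\]
We state the central result of the paper first, and deduce it from two lemmas which are proved right afterwards.

\begin{theorem}\label{thm:initial}
Let $w\in W$. Then $Z_w\neq\emptyset$ if and only if $w\in C_\sigma$ for some cell $\sigma$ of $\Gamma$. Moreover, the $n-2$ forms $\init_wF_{v,i}$ have linearly independent differentials at every point of $Z_w$.
\end{theorem}

\begin{proof}
Assume that $Z_w\neq\emptyset$. If $A_u(w)=L$ for some node $u$, then $w\in C_u$. Otherwise, by Lemma~\ref{lem:branch} below, each node $u$ \emph{selects} an edge $e\in\Star(u)$, characterized by $A_u(w)=L\sm L_{u,e}$. If a selected edge $e$ ends at a leaf, then $w\in C_e$ by definition.

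In the remaining case all selected edges join two nodes. There are fewer such edges than nodes, so some edge $e=[u,v]$ is selected by both of its ends. Then $w$ is a finite multiple of $w_u$ on $L\sm L_{u,e}$, and a finite multiple of $w_v$ on $L\sm L_{v,e}=L_{u,e}$. By Lemma~\ref{lem:ratio}, the functions $w_v/w_u$ and $w/w_u$ are therefore both constant on each of these two sets, and both take their larger value on $L_{u,e}$. Hence $w=\alpha w_u+\beta w_v$ for unique real numbers $\alpha,\beta$, and $\beta>0$. Exchanging $u$ and $v$ gives $\alpha>0$. Thus $w\in C_e$.

\smallskip
Now let $w\in C_\sigma$. We must show that $Z_w$ is non-empty and that the differentials are independent along it. Let $u$ be a node contained in $\sigma$, so that $S_v(\sigma)\subset S_v(u)$ for every node $v$. Choose $e_v\in S_v(\sigma)$ for each $v$, and consider the Laurent monomials
\[
y_{v,e}:=z^{m_{v,e}-m_{v,e_v}}\qquad(v\text{ a node},\ e\in S_v(u)\sm\{e_v\}).
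\]
There are $1+\sum_v(\delta_v-2)=n-1$ of them. By Lemma~\ref{lem:linear} below, only multiples of $w_u$ can be orthogonal to all their exponents. So these exponents are linearly independent. In logarithmic coordinates, the map $y\colon T\to(\CC^*)^{n-1}$ is thus linear and onto. Hence $y$ is a surjective submersion.

Since $|S_v(\sigma)|\geq\delta_v-1$, Lemma~\ref{lem:hamm} shows that for given $v,i$ the coefficients $c_{v,e,i}$ with $e\in S_v(\sigma)$ are not all zero. Proposition~\ref{pr:lowest}~(\ref{it:M}) then gives
\[
\init_wF_{v,i}=\sum_{e\in S_v(\sigma)}c_{v,e,i}\,z^{m_{v,e}}
=z^{m_{v,e_v}}\Big(c_{v,e_v,i}+\sum_{e\in S_v(\sigma)\sm\{e_v\}}c_{v,e,i}\,y_{v,e}\Big).
\]
View the expressions in parentheses as affine functions on $(\CC^*)^{n-1}$. Those of a fixed node arise from the linear forms of Lemma~\ref{lem:hamm} by setting one variable equal to $1$. So they are linearly independent and have a common zero with non-zero coordinates, and therefore their differentials are independent. Different nodes involve disjoint sets of variables. Hence the $n-2$ affine functions together have a common zero in $(\CC^*)^{n-1}$, and independent differentials at every common zero. Both properties are preserved by pulling back along a surjective submersion and multiplying by monomials.
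\end{proof}

In both lemmas we root $\Gamma$ at a node $u$ and argue by induction from the leaves towards the root. The edges leaving a node $v$ away from the root are those of $S_v(u)$. There are $\delta_v-1$ of them if $v\neq u$, and the union of their branches is the set of leaves beyond the edge arriving at $v$.

\begin{lemma}\label{lem:branch}
Let $w\in W$ be such that $Z_w\neq\emptyset$, and let $u$ be a node. Then $L\sm A_u(w)$ is either empty or a single branch at $u$.
\end{lemma}

\begin{proof}
Fix $x\in Z_w$. Call an edge $e\in S_v(u)$ \emph{full} if $L_{v,e}$ is contained in $A_u(w)$, and \emph{empty} if $L_{v,e}$ is disjoint from $A_u(w)$.

\begin{claim}
Let $v$ be a node such that each edge of $S_v(u)$ is full or empty. If the set $S\subset S_v(u)$ of full edges has at least one element, then $|S|\geq\delta_v-1$.
\end{claim}

To see this, let $a:=\min(w/w_u)$ and $b:=\min\{w_u\cdot m:m\in M_v\}$. Every $m\in M_v$ satisfies
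\[
w\cdot m\ \geq\ a\,(w_u\cdot m)\ \geq\ ab.
\]
By Proposition~\ref{pr:lowest}~(\ref{it:M}) applied to $w_u$, the second inequality is an equality exactly when $m=m_{v,e}$ with $e\in S_v(u)$. For such an exponent, \eqref{eq:basic} shows that the first one is an equality if $e$ is full, and is strict if $e$ is empty. So $F_{v,i}$ has no term of $w$-weight less than $ab$, and its part of $w$-weight $ab$ is $\sum_{e\in S}c_{v,e,i}\,z^{m_{v,e}}$. This polynomial is either zero or equal to $\init_wF_{v,i}$. In both cases it vanishes at $x$. As the numbers $x^{m_{v,e}}$ are non-zero, the claim follows from Lemma~\ref{lem:hamm}.

We deduce by induction that every edge is full or empty. This is trivial for an edge arriving at a leaf. Consider the edge arriving at a node $v\neq u$. By the inductive hypothesis and the claim, the $\delta_v-1$ edges of $S_v(u)$ are all full or all empty. Accordingly, the edge arriving at $v$ is full or empty.

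Finally, some edge at $u$ is full, because $A_u(w)\neq\emptyset$. By the claim for $v=u$, at most one edge at $u$ is empty.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $u$ be a node and let $\xi\in\R^L$. Assume that, for each node $v$, the number $\xi\cdot m_{v,e}$ is the same for all $e\in S_v(u)$. Then $\xi$ is a multiple of $w_u$.
\end{lemma}

\begin{proof}
Let $v$ be a node, and suppose that $\xi/w_u$ has a constant value $r_e$ on $L_{v,e}$ for each $e\in S_v(u)$. Then $r_e=(\xi\cdot m_{v,e})/(w_u\cdot m_{v,e})$. The numerator does not depend on $e$ by hypothesis, nor does the denominator, by Proposition~\ref{pr:lowest}~(\ref{it:M}). So $\xi/w_u$ is constant on the union of these branches. Starting from the branches reduced to one leaf and ending with $v=u$, we find that $\xi/w_u$ is constant on $L$.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, take $w=(3,2,2,5)$. Then $w/w_u=(\frac17,\frac17,\frac16,\frac16)$ and $w/w_v=(\frac1{10},\frac1{10},\frac1{11},\frac1{11})$. Both nodes select the edge $[u,v]$, and indeed $17w=w_u+w_v$. By contrast, $w'=(21,14,12,31)$ has $L\sm A_u(w')=\{4\}$, which is not a branch at $u$. So $Z_{w'}$ is empty. The obstruction appears at $v$, where $\init_{w'}F_{v,1}=z_3^5$.
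\end{example}

\section{The local tropicalization is the cone over the diagram}\label{sec:trop}

In this section we pass from the initial systems to the germ $(X,0)$. Together with Corollary~\ref{cor:injective}, the following statement is the first part of Theorem~\ref{thm:main2}.

\begin{theorem}\label{thm:trop}
We have $\Trop X=\Rp\,\iota(\Gamma)$.
\end{theorem}

\begin{proof}
Let $w\in(\Rp)^L$. We use Remark~\ref{rem:monomial} and distinguish three cases.

\smallskip
\noindent\textbf{Case 1:} All coordinates of $w$ are positive. By Theorem~\ref{thm:initial}, we must show that $w\in\Trop X$ if and only if $Z_w\neq\emptyset$. If $Z_w=\emptyset$, then by the Nullstellensatz the ideal generated by the $\init_wF_{v,i}$ contains a power of $\prod_\lambda z_\lambda$, so $w\notin\Trop X$. If $x\in Z_w$, then Theorem~\ref{thm:initial} and Lemma~\ref{lem:rescale}~(\ref{it:lift}) provide points $t^wx(t)\in X$ with $x(t)\to x$. By Lemma~\ref{lem:rescale}~(\ref{it:zero}), the initial form of every $f\in I$ vanishes at $x\in T$, so it is not a monomial. Thus $w\in\Trop X$.

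\smallskip
\noindent\textbf{Case 2:} At most one coordinate of $w$ is positive. Then $w=\beta w_\lambda$ with $\beta\geq0$, and $w$ lies in the cone. Suppose that $\init_wf=z^m$ for some $f\in I$. If $\beta=0$, then $f=z^m$. If $\beta>0$, all other terms of $f$ have weight at least $w\cdot m+\beta$. Let $u$ be the node adjacent to $\lambda$. In both situations, $z^m$ is still the initial form of $f$ for $w+\varepsilon w_u$ when $\varepsilon>0$ is small. This contradicts Case 1, so $w\in\Trop X$.

\smallskip
\noindent\textbf{Case 3:} There are distinct leaves $\lambda,\mu,\nu$ with $w(\lambda)>0$, $w(\mu)>0$ and $w(\nu)=0$. Then $w$ is not in the cone. By Proposition~\ref{pr:arcs}~(\ref{it:two}) below and the analytic Nullstellensatz, $I$ contains a series $z_\nu^k+pz_\lambda+qz_\mu$ with $p,q\in\cO$. Its initial form is $z_\nu^k$, so $w\notin\Trop X$.
\end{proof}

The next proposition is the reason for allowing infinite weights. Its conclusions go back to~\cite[Sections 3 and 4]{NW05a}.

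\begin{proposition}\label{pr:arcs}
In a neighborhood of the origin:
\begin{enumerate}
\item\label{it:two} $X\cap\{z_\lambda=z_\mu=0\}=\{0\}$ for any two distinct leaves $\lambda$ and $\mu$;
\item\label{it:smooth} the $F_{v,i}$ have linearly independent differentials at every point of $X\sm\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If one of the assertions fails, Remark~\ref{rem:facts}~(a) gives a non-constant holomorphic arc $\gamma\colon(\CC,0)\to(X,0)$ along which either two coordinates vanish or the differentials are dependent. Let $w\in W$ be the vector of vanishing orders of its components. Write $\gamma(t)=t^wx(t)$ with $x$ holomorphic and $x(0)\in T$, taking $x_\lambda=1$ when $\gamma_\lambda$ is identically zero. By Lemma~\ref{lem:rescale}~(\ref{it:zero}), we have $x(0)\in Z_w$.

Theorem~\ref{thm:initial} now excludes both possibilities. First, $w$ lies in some $C_\sigma$, so it has at most one infinite coordinate. Thus at most one component of $\gamma$ is identically zero. Second, the $\init_wF_{v,i}$ have independent differentials at $x(0)$. By Lemma~\ref{lem:rescale}~(\ref{it:rank}), the $F_{v,i}$ have independent differentials at $\gamma(t)$ for small $t>0$.
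\end{proof}

\section{Splice type systems are non-degenerate complete intersections}\label{sec:NND}

The first main theorem now follows from the preceding results and from the facts listed in Remark~\ref{rem:facts}.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The germ $X$ is cut out by $n-2$ non-units of $\cO$. By Proposition~\ref{pr:arcs}~(\ref{it:two}), two more equations reduce it to a point. Hence $\dim X=2$ and the $F_{v,i}$ form a regular sequence, by Remark~\ref{rem:facts}~(b). This sequence is Newton non-degenerate by the last assertion of Theorem~\ref{thm:initial}. The singularity is isolated by Proposition~\ref{pr:arcs}~(\ref{it:smooth}), and so it is irreducible by Remark~\ref{rem:facts}~(c). Finally, if $X$ were contained in $\{z_\lambda=0\}$, then $X\cap\{z_\lambda=z_\mu=0\}$ would have dimension at least one for any $\mu\neq\lambda$. This contradicts Proposition~\ref{pr:arcs}~(\ref{it:two}).
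\end{proof}

\section{Reading a coprime diagram from its cone}\label{sec:recover}

In this last section, $\Gamma$ is \emph{coprime}: the weights around each node are pairwise coprime. We complete the proof of Theorem~\ref{thm:main2} with a formula for the weights (compare~\cite[Section 8]{CPS23}).

\begin{theorem}\label{thm:recover}
For each node $v$ of a coprime diagram $\Gamma$, the vector $w_v\in\Z^L$ is primitive, and
\begin{equation}\label{eq:recover}
d_{v,e}=\gcd\{w_v(\lambda):\lambda\notin L_{v,e}\}\qquad\text{for all }e\in\Star(v).
\end{equation}
Consequently, $\Trop X$ determines $\Gamma$ among coprime diagrams.
\end{theorem}

\begin{proof}
A prime divides at most one weight around a given node $u$. Therefore
\begin{equation}\label{eq:coprime}
\gcd\{d_u/d_{u,e'}:e'\in\Star(u)\sm\{e\}\}=d_{u,e}\qquad\text{for all }e\in\Star(u).
\end{equation}
We show by induction on $|L_{v,e}|$ that the values of $w_v$ on $L_{v,e}$ have greatest common divisor $d_v/d_{v,e}$. If $e$ ends at a leaf, this is the only value. If $e=[v,u]$ for a node $u$, then $L_{v,e}$ is the union of the smaller branches $L_{u,e'}$ with $e'\neq e$. By induction and \eqref{eq:coprime}, the values of $w_u$ on $L_{v,e}$ have greatest common divisor $d_{u,e}$. On this set $w_v=(d_v/d_{v,e})(w_u/d_{u,e})$ by \eqref{eq:adjacent}, which completes the induction.

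Applying \eqref{eq:coprime} at $v$ now gives \eqref{eq:recover}. The greatest common divisor of all the values of $w_v$ is then $\gcd(d_{v,e},d_v/d_{v,e})=1$.

By Theorem~\ref{thm:trop} and Corollary~\ref{cor:injective}, $\Trop X$ meets the standard simplex in a homeomorphic copy of $\Gamma$, whose ends are the coordinate vectors. As $\Gamma$ has no vertex of valency two, this determines the tree with its labeled leaves. Each $w_v$ is the primitive integer vector on the ray through the corresponding branch point, and \eqref{eq:recover} returns the weights.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, the primitive vector $w_u=(21,14,12,30)$ yields the three weights $\gcd(14,12,30)=2$, $\gcd(21,12,30)=3$ and $\gcd(21,14)=7$ around $u$.
\end{example}

\begin{thebibliography}{99}

\bibitem{CPS22} M.~A. Cueto, P. Popescu-Pampu and D. Stepanov, \emph{The Milnor fiber conjecture of Neumann and Wahl, and an overview of its proof}, arXiv:2205.12839.

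\bibitem{CPS23} M.~A. Cueto, P. Popescu-Pampu and D. Stepanov, \emph{Local tropicalizations of splice type surface singularities}, with an appendix by J. Wahl, Math. Ann., published online in 2023, doi:10.1007/s00208-023-02755-y; arXiv:2108.05912.

\bibitem{EN85} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, Princeton Univ. Press, 1985.

\bibitem{H72} H.~A. Hamm, \emph{Exotische Sph\"aren als Umgebungsr\"ander in speziellen komplexen R\"aumen}, Math. Ann. 197 (1972), 44--56.

\bibitem{dJP00} T. de Jong and G. Pfister, \emph{Local analytic geometry}, Vieweg, 2000.

\bibitem{K77} A.~G. Khovanskii, \emph{Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. 11 (1977), 289--296.

\bibitem{M86} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem{NW05a} W.~D. Neumann and J. Wahl, \emph{Complete intersection singularities of splice type as universal abelian covers}, Geom. Topol. 9 (2005), 699--755.

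\bibitem{NW05b} W.~D. Neumann and J. Wahl, \emph{Complex surface singularities with integral homology sphere links}, Geom. Topol. 9 (2005), 757--811.

\bibitem{O97} M. Oka, \emph{Non-degenerate complete intersection singularity}, Hermann, 1997.

\bibitem{PS13} P. Popescu-Pampu and D. Stepanov, \emph{Local tropicalization}, in: Algebraic and combinatorial aspects of tropical geometry, Contemp. Math. 589, Amer. Math. Soc., 2013, 253--316.

\bibitem{PS25} P. Popescu-Pampu and D. Stepanov, \emph{An introduction to local tropicalization}, arXiv:2502.11224.

\bibitem{S80} L. Siebenmann, \emph{On vanishing of the Rohlin invariant and nonfinitely amphicheiral homology $3$-spheres}, in: Topology Symposium, Siegen 1979, Lecture Notes in Math. 788, Springer, 1980, 172--222.

\end{thebibliography}

\end{document}
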